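# A short proof of the Hetzel–Pavlov theorem on Gordon structure in codings of rotations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hetzel and Pavlov determined which two-interval codings of an irrational rotation almost surely have 3-block Gordon structure up to a shift. We give a short, self-contained proof of their theorem. An estimate for the overlap of two towers turns the failure of Gordon structure into a Diophantine inequality. A single induction then shows that the partial quotients are eventually 2 and identifies the length of the interval.

## 1. Introduction

Let $\mathbb T=\mathbb R/\mathbb Z$, and let $\|\cdot\|$ denote the distance to $0$ in $\mathbb T$. Fix an irrational $\alpha$ with partial quotients $a_k$ and convergents $p_k/q_k$, and an arc $I\subset\mathbb T$ of length $b\in(0,1)$. The *coding* of $x\in\mathbb T$ is the sequence
$$c_x(j)=\mathbf 1_I(x+j\alpha),\qquad j\in\mathbb Z .$$
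The subshift $X=X^{(I,\alpha)}$ is the closure of the set of codings. Its invariant probability measure is the image of Lebesgue measure under $x\mapsto c_x$.

A sequence $c$ has *(3-block) Gordon structure* if, for infinitely many $m\ge1$,
$$c(i-m)=c(i)=c(i+m)\qquad\text{for all } -m<i\le0 .$$
Such a sequence contains arbitrarily long *cubes*, that is, words $www$. Gordon structure implies that the associated discrete Schrödinger operator has no eigenvalues [1, 2].

Suppose that $a_k=2$ for all large $k$. Then $(p_k+p_{k-1},\,q_k+q_{k-1})$ is eventually congruent modulo 2 to a fixed pair $(P,Q)\in\{0,1\}^2$. This pair is not $(0,0)$, because $p_kq_{k-1}-p_{k-1}q_k=\pm1$. Following [4], put
$$f(\alpha)=\frac{P+Q\alpha}{2}\in\Big\{\frac12,\ \frac\alpha2,\ \frac{1+\alpha}2\Big\}.$$
We call $(\alpha,b)$ *exceptional* if $a_k=2$ for all large $k$ and $b\in\mathbb Z\alpha+f(\alpha)$ in $\mathbb T$.

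**Theorem** (Hetzel–Pavlov [4, Theorem 1.1]). *Almost every point of $X$ has a shift with Gordon structure if and only if $(\alpha,b)$ is not exceptional.*

As in [4], we prove more in the exceptional case: only finitely many cubes occur in $X$.

**Previous work.** Delyon and Petritis [2] obtained almost-sure Gordon structure for almost every $\alpha$ and every $I$. Kaminaga [5] obtained it whenever $\limsup a_k\ge4$. In related work, Dvořáková, Medková and Pelantová [3] computed the critical exponents of complementary symmetric Rote sequences, which correspond to $b=1/2$.

The only proof of the full theorem that I know is the original one [4]. Its positive half treats six regimes separately:

- $\limsup a_k\ge4$;
- $\limsup a_k=3$;
- $\limsup a_k=2$ and $\liminf a_k=1$, by three preparatory lemmas and five configurations of gaps;
- $a_k\to2$, by summing a series of gap lengths;
- $a_k\to1$, by a further configuration and another series;
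- the remaining cases with $b\in\mathbb Z\alpha$, by outside results on quasi-Sturmian sequences and primitive substitutions.

**What is new.** The contribution of this note is the proof. It has two main ingredients.

1. The overlap estimate (5) below shows that if almost-sure Gordon structure fails, then for large $k$
$$\|b-n\alpha\|>\|q_k\alpha\|-\|q_{k+1}\alpha\|\qquad\text{whenever }|n|\le q_k .$$
2. One induction (Lemma 3) shows that this inequality traps $b$ in a sequence of concentric arcs. It produces both the condition $a_k\to2$ and the value $f(\alpha)$.

There is no enumeration of patterns of partial quotients. Neither $a_k\to1$ nor $b\in\mathbb Z\alpha$ needs separate treatment. We use only the basic identities for continued fractions and the minimality and ergodicity of irrational rotations.

Several ideas are retained from earlier work, and all are proved here. The reduction to the measures $\beta_k$ and the union bound (3) go back to [2, 5]. From [4] we take the use of long gaps and of the symmetry $b\mapsto-b$, the observation that very good approximations to $b$ produce cubes, and the passage from arbitrary periods to the periods $q_k$ in Lemma 4.

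**Notation.** Put
$$\varepsilon_k=|q_k\alpha-p_k|,\qquad \delta_k=\varepsilon_k-\varepsilon_{k+1},\qquad d(n)=\|b-n\alpha\|.$$
Only large $k$ will matter. We use the standard identities [6]
$$
\begin{gathered}
q_k\alpha-p_k=(-1)^k\varepsilon_k,\qquad q_k\varepsilon_{k-1}+q_{k-1}\varepsilon_k=1,\\
q_{k+1}=a_{k+1}q_k+q_{k-1},\qquad \varepsilon_{k-1}=a_{k+1}\varepsilon_k+\varepsilon_{k+1}.
\end{gathered}
$$
The last one can be written as
$$\delta_{k-1}+\delta_k=a_{k+1}\varepsilon_k. \tag{1}$$
We also put
$$h_k=\tfrac12(-1)^k\delta_{k-1}=\tfrac12\big((p_k+p_{k-1})-(q_k+q_{k-1})\alpha\big).$$
If $a_k\to2$, then by the definition of $f$,
$$\mathbb Z\alpha+h_k=\mathbb Z\alpha+f(\alpha)\quad\text{in $\mathbb T$, for all large }k. \tag{2}$$

We may take $I=[0,b)$. Translating $I$ does not change $X$, and the choice of endpoints affects only countably many codings. In the exceptional case that choice does not even affect which words occur. Indeed, then $b\notin\mathbb Z\alpha$, so an orbit meets $\{0,b\}$ at most once. Any finite window of $c_x$ is therefore unchanged when $x$ is moved slightly in a suitable direction.

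## 2. Three measure estimates

We first recall a special case of the three-gap theorem [7]. Let $Q_k=\{j\alpha:0\le j<q_k\}$. The map $j\mapsto j-q_{k-1}\pmod{q_k}$ permutes the indices in a single cycle. It moves $j\alpha$ in the direction $(-1)^k$, by $\varepsilon_{k-1}+\varepsilon_k$ if $j<q_{k-1}$ and by $\varepsilon_{k-1}$ otherwise. These steps have total length $q_k\varepsilon_{k-1}+q_{k-1}\varepsilon_k=1$, so they are exactly the gaps of $Q_k$. In particular, distinct points of $Q_k$ are at least $\varepsilon_{k-1}$ apart.

Define
$$G_k=\{x\in\mathbb T:\operatorname{dist}(x,Q_k)>\varepsilon_k\},\qquad \beta_k=\operatorname{Leb}\big(G_k\cap(G_k+b)\big).$$
Removing length $\varepsilon_k$ from both ends of each long gap, we see that $G_k$ contains a *tower* of disjoint arcs
$$J_j=J_0+j\alpha\quad(0\le j<q_{k-1}),\qquad\text{each of length }\delta_{k-1}.$$

Let $x\in G_k\cap(G_k+b)$ and $-q_k<i\le0$. Then $x+i\alpha$ is more than $\varepsilon_k$ away from both endpoints of $I$, so $c_x(i\pm q_k)=c_x(i)$. Thus $c_x$ has Gordon structure for every $x$ in
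$$E=\limsup_k\big(G_k\cap(G_k+b)\big),$$
and $\operatorname{Leb}(E)\ge\limsup\beta_k$. If $E$ has positive measure, then $E+\mathbb Z\alpha$ has full measure by ergodicity. So for the "if" part of the theorem it suffices to prove that
$$\beta_k\to0\quad\Longrightarrow\quad(\alpha,b)\text{ is exceptional}.$$

**Lemma 1.** *We have*
$$\beta_k\ge1-4q_k\varepsilon_k, \tag{3}$$
$$\beta_k\ge q_{k-1}(\varepsilon_{k-1}-3\varepsilon_k), \tag{4}$$
$$\beta_{k+1}\ge(q_k-|n|)\,(\delta_k-d(n))\qquad\text{for }|n|\le q_k. \tag{5}$$

*Proof.* The complements of $G_k$ and $G_k+b$ each have measure at most $2q_k\varepsilon_k$. This gives (3).

The complement of $G_k+b$ is the union of the sets $Q_k+b+t$ over $|t|\le\varepsilon_k$. Each arc $J_j$ is shorter than $\varepsilon_{k-1}$, so it contains at most one point of each of these sets. Integrating over $t$ gives $\operatorname{Leb}(J_j\setminus(G_k+b))\le2\varepsilon_k$. Hence $\beta_k\ge q_{k-1}(\delta_{k-1}-2\varepsilon_k)$, which is (4).

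For (5), use the tower in $G_{k+1}$, which has $q_k$ arcs $J_j$ of length $\delta_k$. There are $q_k-|n|$ indices $j$ such that both $j$ and $j+n$ lie in $[0,q_k)$. For each of them, $J_j+b$ is the arc $J_{j+n}$ displaced by $d(n)$, so the two overlap in measure at least $\delta_k-d(n)$. These overlaps are disjoint subsets of $G_{k+1}\cap(G_{k+1}+b)$. ∎

## 3. The Diophantine inequality

**Lemma 2.** *If $\beta_k\to0$, then for all large $k$ we have $a_k\le2$ and*
$$d(n)>\delta_k\qquad\text{whenever }|n|\le q_k. \tag{$*$}$$

*Proof.* Since $1/(2q_{k+1})<\varepsilon_k<1/q_{k+1}$, estimate (3) gives $\beta_k\ge1-4/a_{k+1}$. So the partial quotients are bounded. As $\varepsilon_{k+2}\le\delta_k\le\varepsilon_k$, it follows that
$$q_{k+1}\asymp q_k,\qquad \varepsilon_k\asymp\delta_k\asymp1/q_k .$$
Here and below, implied constants are positive and depend only on $\alpha$ and $b$. If $a_{k+1}\ge3$, then (4) gives $\beta_k\ge q_{k-1}\varepsilon_{k+1}\gg1$. Hence $a_k\le2$ for large $k$.

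Next we prove the rough bound
$$(1+|n|)\,d(n)\gg1\qquad(n\in\mathbb Z). \tag{6}$$
Choose $K$ such that $\beta_{k+1}<q_k\delta_k/4$ for $k\ge K$. Given $n$, take the least $k\ge K$ with $q_k\ge2|n|$. Then $q_k\ll1+|n|$, and (5) gives $d(n)\ge\delta_k/2\gg1/q_k$. This proves (6).

Now suppose that $k$ is large, $|n|\le q_k$ and $d(n)\le\delta_k$. We use (6) to bound each factor in (5) from below.

- One of the integers $n'=n\pm q_k$ has $|n'|=q_k-|n|$. Since $d(n')\le2\varepsilon_k$ and $k$ is large, (6) gives $q_k-|n|\gg q_k$.
- Since $(q_k+q_{k+1})\alpha=(-1)^k\delta_k$ in $\mathbb T$, one of the integers $n''=n\pm(q_k+q_{k+1})$ has $d(n'')=\delta_k-d(n)$. Since $|n''|\ll q_k$, (6) gives $\delta_k-d(n)\gg1/q_k$.

Thus $\beta_{k+1}\gg1$ by (5), which is impossible for large $k$. ∎

## 4. Concentric arcs

**Lemma 3.** *If $a_k\le2$ and $(*)$ hold for all large $k$, then $(\alpha,b)$ is exceptional.*

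*Proof.* Throughout, $k$ is large. A *level-$k$ representation* of $z\in\mathbb T$ is a pair $(n,y)\in\mathbb Z\times[0,\infty)$ such that
$$z=n\alpha+(-1)^ky\quad\text{in }\mathbb T.$$
Every level-$k$ representation of $b$ satisfies
$$0\le n\le q_k\quad\Longrightarrow\quad y>\varepsilon_{k+1}. \tag{7}$$
Otherwise $d(n)\le y$ and $d(n-q_{k+1})\le\varepsilon_{k+1}-y$, so $(*)$ and (1) give the contradiction
$$\varepsilon_{k+1}>\delta_k+\delta_{k+1}=a_{k+2}\varepsilon_{k+1}.$$
Since $(*)$ is unchanged when $b$ is replaced by $-b$, (7) also holds for representations of $-b$.

For one large $k$, choose a level-$k$ representation of $b$ with $|n|\le q_k$ and with $y$ as small as possible. It has one of the following types:
$$
\begin{array}{lll}
(\mathrm A_k)&-q_k\le n\le0,&y\le\varepsilon_k;\\
(\mathrm B_k)&0\le n\le q_{k-1},&y\le\varepsilon_{k-1};\\
(\mathrm C_k)&q_{k-1}\le n\le q_k,&y\le\delta_{k-1}.
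\end{array}
$$
Indeed, if $y$ exceeded the stated bound, we could replace $n$ by $n+q_k$, $n-q_{k-1}$ or $n-q_k-q_{k-1}$, respectively. This would keep $|n|\le q_k$ and reduce $y$ by exactly that bound.

If $y\le\varepsilon_k$, then $(n+q_k,\ \varepsilon_k-y)$ is a level-$(k+1)$ representation of $b$. Call it the *successor* of $(n,y)$. We claim that a representation of any of the three types has a successor, and that types change as follows:
$$\mathrm A_k\to\mathrm B_{k+1},\qquad \mathrm B_k\to\mathrm C_{k+1},\qquad \mathrm C_k\to\mathrm C_{k+1}.$$
For type $\mathrm A_k$ this is immediate. For the other two types, (7) gives $\varepsilon_k-y<\delta_k$, so we need only check that $y\le\varepsilon_k$ and $n+q_k\le q_{k+1}$.

- *Type $\mathrm B_k$.* By $(*)$ we have $\varepsilon_{k-1}-y\ge d(n-q_{k-1})>\delta_{k-1}$, so $y<\varepsilon_k$. Also $n+q_k\le q_{k-1}+q_k\le q_{k+1}$.
- *Type $\mathrm C_k$.* The pair $(q_k+q_{k-1}-n,\ \delta_{k-1}-y)$ is a level-$k$ representation of $-b$. Applying (7) to it gives
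$$0\le y<\delta_{k-1}-\varepsilon_{k+1}=(a_{k+1}-1)\varepsilon_k .$$
Hence $a_{k+1}=2$ and $y<\varepsilon_k$. Also $n+q_k\le2q_k\le q_{k+1}$.

Taking successors repeatedly, we obtain representations $(n_k,y_k)$ of type $\mathrm C_k$ for all large $k$. As just shown, this forces $a_{k+1}=2$. Then (1) and $y_{k+1}=\varepsilon_k-y_k$ give
$$y_{k+1}-\tfrac12\delta_k=-\big(y_k-\tfrac12\delta_{k-1}\big).$$
So $|y_k-\tfrac12\delta_{k-1}|$ is constant. It tends to $0$, and therefore equals $0$. Thus $b=n_k\alpha+h_k$ for all large $k$, and $(\alpha,b)$ is exceptional by (2). ∎

Geometrically, type $\mathrm C_k$ places $b$ on the arc of length $\delta_{k-1}$ between $n\alpha$ and $(n-q_k-q_{k-1})\alpha$. Each step trims $\varepsilon_{k+1}$ from both ends of this arc, so $b$ must be its midpoint.

Lemmas 2 and 3 prove the "if" part of the theorem.

## 5. The exceptional case

**Lemma 4.** *If $(\alpha,b)$ is exceptional, then only finitely many cubes occur in $X$.*

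*Proof.* We first show that for large $k$, all gaps of
$$S_k=\{j\alpha,\ j\alpha-b\ :\ 0\le j<2q_k\}$$
have length at most $\varepsilon_k$.

By (2), we can write $b=n_k\alpha+h_k$ in $\mathbb T$. By (1), we have $0<|h_k|<\varepsilon_k$ and $h_k-h_{k+1}=(-1)^k\varepsilon_k$. Hence $n_{k+1}=n_k+q_k$, and so $2n_k-q_k-q_{k-1}$ is eventually constant. Since $q_k-q_{k-1}\to\infty$, it follows that $0\le n_k\le q_k$ for large $k$. The same argument applies to $-b$, which also lies in $\mathbb Z\alpha+f(\alpha)$. Thus for each large $k$ there are $n,n'\in[0,q_k]$ with
$$b=n\alpha+h_k,\qquad -b=n'\alpha+h_k .$$

Consider a point of $S_k$ with index $j$. If $j\ge q_k$, subtracting $q_k\alpha=(-1)^k\varepsilon_k$ keeps it in $S_k$. If $j<q_k$, subtracting $h_k$ keeps it in $S_k$, because
$$j\alpha-h_k=(j+n)\alpha-b,\qquad (j\alpha-b)-h_k=(j+n')\alpha .$$
So every point of $S_k$ is followed, in the direction $(-1)^{k+1}$, by another point of $S_k$ within distance $\varepsilon_k$. This proves the bound on the gaps.

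Now suppose that a cube $www$ occurs in $X$, with $m=|w|$ large. Then for some $x$ we have $c_x(j)=c_x(j+m)$ for $0\le j<2m$. In other words, the points $x+j\alpha$ with $0\le j<2m$ avoid
$$D=I\,\triangle\,(I-m\alpha).$$

If $\|m\alpha\|\ge\|b\|$, then $D$ contains the shorter of the arcs $I$ and $I^c$. This is impossible for large $m$, since every sufficiently long orbit segment meets both arcs.

If $\|m\alpha\|<\|b\|$, then $D=J\cup(J+b)$ for a half-open arc $J$ of length $\|m\alpha\|$. Choose $k$ with $q_k\le m<q_{k+1}$. Then $x+S_k$ avoids $J$. But $\|m\alpha\|\ge\varepsilon_k$, because $0$ and $m\alpha$ are distinct points of $Q_{k+1}$. This contradicts the bound on the gaps of $S_k$. ∎

So in the exceptional case no point of $X$ has Gordon structure. This completes the proof of the theorem.

## References

[1] D. Damanik, *Gordon-type arguments in the spectral theory of one-dimensional quasicrystals*, in Directions in Mathematical Quasicrystals, CRM Monogr. Ser. 13, Amer. Math. Soc., 2000; arXiv:math-ph/9912005.

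[2] F. Delyon and D. Petritis, *Absence of localization in a class of Schrödinger operators with quasiperiodic potential*, Comm. Math. Phys. 103 (1986), 441–444.

[3] Ľ. Dvořáková, K. Medková and E. Pelantová, *Complementary symmetric Rote sequences: the critical exponent and the recurrence function*, Discrete Math. Theor. Comput. Sci. 22 (2020), no. 1, paper 20; arXiv:2003.06916.

[4] L. Hetzel and R. Pavlov, *Periodic structure and Schrödinger operators for codings of circle rotations*, arXiv:2609.00301 (2026).

[5] M. Kaminaga, *Absence of point spectrum for a class of discrete Schrödinger operators with quasiperiodic potential*, Forum Math. 8 (1996), 63–69.

[6] A. Ya. Khinchin, *Continued Fractions*, University of Chicago Press, 1964.

[7] V. T. Sós, *On the distribution mod 1 of the sequence $n\alpha$*, Ann. Univ. Sci. Budapest. Eötvös Sect. Math. 1 (1958), 127–134.
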